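\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\begin{document}

\title{Contact pencils with prescribed critical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Presas proved that closed cooriented contact manifolds carry Lefschetz type pencils, which are singular along a transverse link. We determine the nonempty links that occur: in every dimension the only obstruction is one homology class. In particular a single critical circle always suffices, and this bound is sharp. In dimension three we also prescribe a regular fiber.
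\end{abstract}

\maketitle

\section{Introduction.}

The approximately holomorphic methods that give Donaldson's symplectic Lefschetz pencils \cite{Do} were brought to contact geometry in \cite{IMP}. They led to the contact pencils of Presas \cite{Pr} and to the open books of Giroux and Mohsen \cite{Gi}. Pencils were later extended to $2$-calibrated manifolds \cite{IM} and used to construct contact structures in dimension five \cite{CPP}. In these works the critical set is a link produced by a transversality argument, with no control on its components or on its isotopy class. We show that it can be chosen in advance.

Throughout, $(C,D)$ is a closed connected contact manifold of dimension $2n+1\geq 3$, cooriented by a contact form $\theta$. All links are positively transverse to $D$, and isotopies of links are transverse isotopies. A chart $(s,z)\in\R\times\C^n$ is \emph{compatible} if at the origin $\theta$ is a positive multiple of $ds$ and $d\theta|_D$ is a positive $(1,1)$-form. The following is the oriented pencil of \cite{Pr}, with the contact condition on the fibers included.

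\begin{definition}\label{pencil}
A contact pencil consists of a closed contact submanifold $A$ of codimension $4$, a link $\Delta\subset C-A$, called the critical set, and a smooth map $f:C-A\to\CP^1$ such that:
\begin{enumerate}
\item at each point of $A$ there is a compatible chart in which $A=\{z_1=z_2=0\}$ and $f=z_1/z_2$;
\item at each point of $\Delta$ there is a compatible chart in which $f=\varphi(s)+z_1^2+\dots+z_n^2$, with $\varphi'(0)\neq0$, and the self-intersections of $f|_\Delta$ are transverse;
\item outside $\Delta$ the map $f$ is a submersion with contact fibers, and $df$ preserves the orientation of their symplectic normal planes.
\end{enumerate}
\end{definition}

The fibers are closed up by adding $A$. The \emph{class} of the pencil is the element of $H^2(C,\Z)$ dual to a regular fiber.

\begin{theorem}[Presas \cite{Pr}]\label{presas}
Every $a\in H^2(C,\Z)$ is the class of a contact pencil.
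\end{theorem}

The statement in \cite{Pr} is written for the real reduction of $a$, but the proof starts from an arbitrary line bundle. It gives condition (3) in the form $|\partial f|>|\bar\partial f|$. We use nothing else from approximately holomorphic theory. Our main result is

\begin{theorem}\label{main}
Let $a\in H^2(C,\Z)$. A nonempty link $\Delta\subset C$ is the critical set of a contact pencil of class $a$ if and only if it is Poincar\'e dual to
$$\delta(a)=\sum_{j=0}^n(-1)^{n-j}(j+1)\,a^j\,c_{n-j}(D)\in H^{2n}(C,\Z).$$
\end{theorem}

Every class in $H_1(C,\Z)$ contains a transverse knot, so we obtain

\begin{corollary}\label{one}
In every class there is a contact pencil with exactly one critical circle.
\end{corollary}

In each dimension there are contact manifolds on which every pencil has critical points, so this is the best general bound. Theorem \ref{main} comes from a relative statement, which keeps the base locus and any finite number of regular fibers of a given pencil.

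\begin{theorem}\label{relative}
Let $(f,A,\Delta)$ be a contact pencil, $Q$ a finite set of regular values and $M=f^{-1}(\CP^1-Q)$. Let $\Delta'\subset M$ be a nonempty link homologous to $\Delta$ in $M$. Then there is a contact pencil $(f',A,\Delta')$ with $f'=f$ outside a compact subset of $M$ and $f'(M)\cap Q=\emptyset$.
\end{theorem}

In dimension three we can prescribe a fiber itself, and not only its class.

\begin{theorem}\label{three}
Let $\dim C=3$, and let $N$ and $\Delta$ be disjoint nonempty links. There is a contact pencil with regular fiber $N$ and critical set $\Delta$ if and only if $[\Delta]=2[N]-PD(c_1(D))$.
\end{theorem}

For example, on a contact homology $3$-sphere every such pair occurs.

The closest earlier results that we know belong to differential topology. Saeki prescribed the singular set of a generic map to a surface \cite{Sa1} (see the correction in \cite[\S8]{Sa4}), and studied its position relative to a fiber in dimension three \cite{Sa3}. Those maps may have cusps and folds of any index, and no contact structure is involved. Here the contact structure is fixed, and may be tight. For symplectic pencils, different critical points were related in \cite{AMP1}, where the vanishing spheres are shown to be conjugate. Our proof borrows Milnor's way of moving critical values \cite{Mi}, the idea of extending a real function to a pencil near a Lagrangian \cite{AMP2}, and the perturbation of characteristic foliations by contact Hamiltonians used in convex hypersurface theory \cite{HH}.

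Section \ref{defs} introduces a more flexible class of maps and states two surgery results. From them we deduce Theorems \ref{main} and \ref{relative} in Section \ref{proof}. The surgery results are proved in Sections \ref{surgery} and \ref{local}, and Theorem \ref{three} in Section \ref{dim3}. Section \ref{top} discusses sharpness and the questions that we leave open.

\section{Definitions and results.}\label{defs}

We use the standard neighborhood and isotopy extension theorems of contact topology \cite{Ge} without comment. We fix a smooth function $\rho:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. In estimates, $c$ is a positive constant.

\subsection{Basic concepts.}
Write $d_Df=df|_D$. For a real function $v$, define $X_v\in D$ by $i_{X_v}d\theta|_D=d_Dv$. This field is tangent to the levels of $v$ and directs their characteristic foliations. For $f=u+iv$ put
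$$P(f)=\{u,v\}=X_vu.$$
For any compatible complex structure on $D$, this is a positive multiple of $|\partial f|^2-|\bar\partial f|^2$. A change of $\theta$, or of oriented coordinates in the target, multiplies $P(f)$ by a positive function. Condition (3) of Definition \ref{pencil} says that $P(f)>0$ outside $\Delta$. We use the same letters for coordinates in the target and for their compositions with $f$.

On $\R\times\C^n$ write $z=x+iy=(z_1,z')$ and $\theta_\epsilon=ds-\epsilon\sum y_jdx_j$. A \emph{Darboux chart} is a cooriented contact chart for $\theta_1$. Up to a constant factor, the function $P$ for $\theta_\epsilon$ is
\begin{equation}\label{bracket}
P_\epsilon(u+iv)=\sum_j\big[(u_{x_j}+\epsilon y_ju_s)v_{y_j}-u_{y_j}(v_{x_j}+\epsilon y_jv_s)\big].
\end{equation}
This expression also makes sense for $\epsilon=0$. For $\epsilon>0$ one passes from $\ker\theta_\epsilon$ to $\ker\theta_1$ by rescaling either $y$ or $s$. We will need the contact dilations
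$$H_\mu(s,z)=(\mu^2s,\mu z),\qquad T_\mu(s,x_1,y_1,z')=(\mu^2s,x_1,\mu^2y_1,\mu z').$$

\subsection{Tame maps.}

\begin{definition}
A map $f$ to $\CP^1$, with the standard model along its base locus $A$, is tame with critical set a transverse curve $\Delta$ if:
\begin{itemize}
\item[(T1)] $P(f)>0$ outside $\Delta$;
\item[(T2)] $d_Df=0$ on $\Delta$, and $P(f)\geq cr^2$ near each point of $\Delta$, where $r$ is the distance to $\Delta$;
\item[(T3)] if $p\in\Delta$ and $u$ is a coordinate in the target with $du_p=0$, the Hessian of $u$ on $D_p$ has signature zero.
\end{itemize}
\end{definition}

The Hessian in (T3) is nondegenerate by (T2). If $df_p\neq0$ it is unique up to a factor. If $df_p=0$ we can rotate $u$ to $-u$, so (T3) is automatic. Hence, given (T2), condition (T3) is preserved along $\Delta$ and under deformations, and it is enough to know it at one point of each component.

Tameness is preserved by compactly supported $C^2$-small perturbations that keep $d_Df=0$ on $\Delta$. In particular we can always make $f|_\Delta$ a generic immersion. For larger changes we use the usual logarithmic cut-off (compare \cite{BH}).

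\begin{lemma}\label{glue}
Let $S$ be a submanifold, $r$ the distance to $S$, $S_0\subset S$ a compact set and $j\in\{0,1\}$. Let $f_t$, $t\in[0,1]$, be a smooth family of maps near $S_0$ with
$$P(f_t)\geq cr^{2j},\qquad d_Df_t=O(r^j),\qquad \partial_tf_t=O(r^{j+1}).$$
There is a function $\chi$, equal to $1$ near $S_0$ and supported arbitrarily close to it, such that $x\mapsto f_{\chi(x)}(x)$ satisfies the first two bounds, with $c/2$ in place of $c$.
\end{lemma}

\begin{proof}
Take $\chi=\chi_1\chi_2(r)$, where $\chi_1$ is a fixed cut-off and $\chi_2$ equals $1$ near $0$, is supported in $[0,\eta]$ and satisfies $|r\chi_2'|\leq\eta$. Such a $\chi_2$ exists for every $\eta>0$, because $\int dr/r$ diverges. The derivative of the new map along $D$ differs from $(d_Df_t)|_{t=\chi}$ by $O(\eta r^j)$.
\end{proof}

\begin{lemma}\label{hyp}
Let $f=u+iv$ be tame and let $p\in\Delta$ with $dv_p\neq0$. On the level hypersurface of $v$, which is tangent to $D_p$, the field $X_v$ has a hyperbolic zero at $p$. Its unstable and stable subspaces $E^+,E^-\subset D_p$ are Lagrangian. The quadratic part $u_2$ of $u$ on this hypersurface is positive definite on $E^+$ and negative definite on $E^-$.
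\end{lemma}

\begin{proof}
Let $B$ be the linearization of $X_v$. By (T2) the derivative of $u_2$ along $B$ is positive definite. By Lyapunov's inertia theorem, $B$ is hyperbolic and $\pm u_2$ is positive definite on $E^\pm$. By (T3), $\dim E^\pm=n$.

In a Darboux chart centered at $p$ we have $dv_p=\kappa\,ds$, and (\ref{bracket}) shows that $B$ is a Hamiltonian field minus $\kappa\sum y_j\partial_{y_j}$. So $B_0=B+\kappa/2$ is Hamiltonian, and its spectrum is symmetric about $0$. It has $n$ eigenvalues on each side of the line $\re\lambda=\kappa/2$. Therefore
\begin{equation}\label{gap}
\pm\re\lambda>|\kappa|/2\quad\text{for the eigenvalues $\lambda$ of $B_0$ on $E^\pm$.}
\end{equation}
Thus $E^\pm$ are the unstable and stable spaces of $B_0$, and these are Lagrangian.
\end{proof}

\begin{lemma}\label{equiv}
A contact pencil can be made tame, and a tame map on $C$ can be made a contact pencil, by a $C^0$-small change near $\Delta$ that preserves the critical set.
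\end{lemma}

\begin{proof}
We may assume that $f|_\Delta$ is a generic immersion. Near a component of $\Delta$, factor $f$ through an immersed annulus with oriented coordinates $(u,v)$, so that $u=0$ on the component and $v$ parametrizes it. Then $u=O(r^2)$.

Let $f$ be a pencil. In the chart of Definition \ref{pencil} we have $u_2=\re(\gamma\sum z_j^2)$ with $\gamma\neq0$. So $h_2=\im(\gamma\sum z_j^2)$ has positive definite bracket $\{u_2,h_2\}$ on $D_p$. This condition is open, and convex in $h_2$. A partition of unity gives $h=O(r^2)$, supported near $\Delta$, with $\{u,h\}\geq cr^2$ on a smaller neighborhood. For small $t>0$ the map $(u,v+th)$ is tame.

Now let $f$ be tame. Starting from any metric $|\cdot|_0$, define a metric on the bundle $E^+$ by
$$|x|^2=\int_0^\infty e^{|\kappa|t}\,|e^{-tB_0}x|_0^2\,dt.$$
The integral converges by (\ref{gap}), and $\langle B_0x,x\rangle>|\kappa||x|^2/2$ for $x\neq0$. Give $E^-$ the dual metric with respect to $d\theta$. Then the form $|x|^2-|y|^2$ on $E^+\oplus E^-$ has positive definite derivative along $B$. Let $\tilde u=O(r^2)$ have this quadratic part. Lemma \ref{glue}, applied to $((1-t)u+t\tilde u,v)$, lets us assume that $u=\tilde u$ near $\Delta$. So $u_2=\re\sum z_j^2$ in symplectic linear coordinates $z$ on each $D_p$.

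Let $\varphi(s)$ be $f|_\Delta$ near $p$, in an affine coordinate and a positive parametrization. For a suitable $\gamma\in\C^*$, the map $\varphi(s)+\gamma\sum z_j^2$ has the same $u_2$ at the origin as $f$. By the Morse lemma with parameter $v$, both maps take the form $u=|X|^2-|Y|^2$ in source coordinates $(v,X,Y)$. After a change in $O(n,n)$ we have $X+iY=z$ to first order on $D_p$ in both cases. Identifying the two coordinate systems, and replacing $z$ by $\sqrt\gamma\,z$, gives the required compatible chart.
\end{proof}

\subsection{Surgery results.}
A \emph{box} in $(\R\times\C,\theta_1)$ is a product of intervals in $s,x,y$, the last of which contains $0$. A \emph{braid} is a union of disjoint graphs $z=z(s)$. It is transverse if $y\,dx/ds<1$. Multiplying $y$ by a function of $s$ with values in $(0,1]$ preserves this condition, and achieves it where the function is small. This gives the following principle.
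\begin{itemize}
\item[(B)] Transverse braids in a box which are isotopic as braids, with compact support, are transversely isotopic.
\end{itemize}

Let $I_R$ be the segment $|x_1|\leq R$ of the $x_1$-axis in $\R\times\C^n$, and put $I=I_1$. Let $\Gamma_0$ be the pair of lines $\{z_1=\pm1,\ z'=0\}$.

\begin{definition}
A bridge for a link $\Delta$ is a Darboux chart, defined near $I$, in which $\Delta$ is $\Gamma_0$. For $k\in\Z$, the twist $\Delta_k$ is obtained by replacing $\Gamma_0$, in a thin box of $\{z'=0\}$ around $I$, by a transverse braid with $k$ half twists.
\end{definition}

By (B), the link $\Delta_k$ is well defined up to isotopy. In the next two statements $f$ is a tame map on $C$ with critical set $\Delta$, and $Q$ and $M$ are as in Theorem \ref{relative}. A \emph{modification} of $f$ is a tame map $f'$ which equals $f$ outside a compact subset of $M$ and satisfies $f'(M)\cap Q=\emptyset$.

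\begin{proposition}\label{birth}
There is a modification of $f$ whose critical set is the union of $\Delta$ and a knot contained in a ball of $M$.
\end{proposition}

\begin{proposition}\label{twist}
For every bridge in $M$ and every $k\in\Z$ there is a modification of $f$ with critical set $\Delta_k$.
\end{proposition}

\section{Proof of the main result.}\label{proof}

\subsection{The class of the critical set.}
Let $(f,A,\Delta)$ be a contact pencil of class $a$. The bundle $f^*\mathcal O(1)$ extends over $A$ as follows. Two charts as in Definition \ref{pencil}(1) satisfy $(\tilde z_1,\tilde z_2)=g\cdot(z_1,z_2)$, with $g$ smooth outside $A$. All the derivatives $\partial^m\tilde z_1/\partial\bar z_1^m$, $m\geq0$, vanish on $\{z_1=0,\ z_2\neq0\}$, and hence on $\{z_1=0\}$. By Taylor's formula $g=\tilde z_1/z_1$ is smooth across $A$, and by symmetry so is $1/g$. Thus $f=\sigma_1/\sigma_0$ for two sections of a line bundle $L$ on $C$ with $c_1(L)=a$.

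Choose a connection on $L$ and a compatible complex structure on $D$. Consider the sections $(\sigma_i,\partial\sigma_i)$, $i=0,1$, of the bundle $V=(\C\oplus D^*)\otimes L$ of rank $n+1$. They are independent along $A$, where every nontrivial linear combination $\sigma$ of the $\sigma_i$ satisfies $|\partial\sigma|>|\bar\partial\sigma|$. Outside $A$ they are dependent exactly where $\partial f=0$, that is, on $\Delta$.

Each component of $\Delta$ counts with the local degree of $\partial f$. Choose the affine coordinate $u+iv$ in the local model so that $\varphi'(0)$ is imaginary. Since $\{u,v\}>0$, the forms $\partial(u+itv)$, $0\leq t\leq1$, do not vanish outside $\Delta$. We may take the complex structure to be standard at the origin. Then $\partial u=\sum z_jdz_j+O(|z|^2)$ on $\{s=0\}$, so the degree is $1$. Hence $\Delta$ is dual to the primary obstruction to finding two independent sections of $V$. This is $c_n(V)=\delta(a)$, which proves the necessity in Theorem \ref{main}.

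\subsection{Changing the link.}

\begin{lemma}\label{links}
Two nonempty homologous links in a connected cooriented contact manifold $M$ are related by finitely many isotopies and twists.
\end{lemma}

\begin{proof}
A path between two distinct points of a link is homotopic to an embedded isotropic arc $\gamma$ which meets the link only at its ends. Such an arc is the segment $I$ of a bridge. To see this, choose $\theta$ with Reeb field tangent to the link near the ends, and a hypersurface $W\supset\gamma$ tangent to $D$ along $\gamma$. Take symplectic coordinates on $W$ in which $\gamma=I$. Then $\theta|_W=dh-\sum y_jdx_j$ with $h=0$ on $I$, and we let $s$ be the Reeb time plus $h$.

A twist with $k=1$ is an oriented band sum along $\gamma$. On free homotopy classes it can split a knot of class $[g_1g_2]$ into knots of classes $[g_1]$ and $[g_2]$, for any factorization in $\pi_1(M)$. It can also join two such knots into one of class $[g_1hg_2h^{-1}]$, for any $h$. So we can join all components of the first link into a knot, multiply its class by arbitrary commutators, and split it again. This reduces us to two links whose components are freely homotopic in pairs.

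By Gromov's $h$-principle for immersions transverse to a contact structure \cite[\S14.2]{EM}, freely homotopic positively transverse loops are homotopic through such loops. If $n\geq2$, a generic homotopy of this kind is an isotopy. If $n=1$, it has finitely many crossing changes. In a small box around a crossing, the strands before and after form transverse braids which differ by a full twist. Using (B), make the first braid vertical for a short time, through two points of the $x$-axis. The segment between these points gives a bridge, and by (B) the twist with $k=\pm2$ is isotopic to the second braid.
\end{proof}

\begin{proof}[Proof of Theorems \ref{relative} and \ref{main}]
The manifold $M$ is connected. Make $f$ tame by Lemma \ref{equiv}, and make its critical set nonempty by Proposition \ref{birth}. Lemma \ref{links} takes this critical set to $\Delta'$. The twists are realized by Proposition \ref{twist}. The isotopies are realized by composing $f$ with contact isotopies compactly supported in $M$. Lemma \ref{equiv} turns the result into a pencil, which proves Theorem \ref{relative}.

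For the sufficiency in Theorem \ref{main}, take a pencil of class $a$ from Theorem \ref{presas}. After a small contact isotopy its base locus misses the given link. Its critical set is dual to $\delta(a)$, and $H_1(C-A)=H_1(C)$ because $A$ has codimension $4$. Apply Theorem \ref{relative} with $Q=\emptyset$.
\end{proof}

\section{Surgery on the critical curves.}\label{surgery}

We now prove Proposition \ref{twist}. Put
$$\ell=(1-x_1^2)y_1+2x'\cdot y',\qquad v_0=s+\ell/\epsilon,$$
so that $v_0\circ T_\mu=\mu^2v_0$. The following model is constructed in Section \ref{local}.

\begin{proposition}\label{model}
Let $k\in\Z$. For all small $\epsilon>0$ there is a tame map $u_1+iv_1:(\R\times\C^n,\theta_1)\to\C$ whose critical set is a braid in $\{z'=0\}$ with $k$ half twists. Outside a compact set, $v_1=v_0$ and the braid is $\Gamma_0$.
\end{proposition}

The dilation $T_\mu$ squeezes the support of $v_1-v_0$ onto a segment. So the imaginary part of the model fits into any bridge on which $v=v_0$. To make room for the real part, we will make $u$ constant near the segment.

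\subsection{Normal form along the bridge.}
Let $p$ and $q$ be the ends $x_1=-1$ and $x_1=1$ of $I$. Perturb $f$ so that $f|_\Delta$ is a generic immersion and $f(p)$, $f(q)$ are distinct simple points of its image. Choose oriented coordinates $(u,v)$ near these two values, in which the lines of $\Gamma_0$ are mapped by $s\mapsto(-1,s)$ and $s\mapsto(1,s)$.

At $p$ and $q$ the linearization of $X_\ell$ on $D$ has eigenvalues $\pm2$, with Lagrangian eigenspaces. The symplectic group is connected and acts transitively on pairs of transverse Lagrangians. Contact Hamiltonians which vanish to second order on $\Delta$ generate isotopies that fix $\Delta$, and they realize any symplectic automorphisms of $D_p$ and $D_q$. Composing $f$ with such an isotopy, we make the spaces $E^\pm$ of Lemma \ref{hyp} equal to the $\pm2$-eigenspaces.

Then $\{u,\ell\}\geq cr^2$ near $p$ and $q$. Since $\{u,s\}=O(r^2)$, we have $\{u,v_0\}\geq cr^2$ there for small $\epsilon$. Fix such an $\epsilon$ for which Proposition \ref{model} holds, and fix $R>1$ such that its compact set lies in $\{|x_1|<R\}$. As $v-v_0=O(r^2)$, Lemma \ref{glue}, applied to $(u,(1-t)v+tv_0)$, makes $v=v_0$ near $p$ and $q$.

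Near its ends, the path $f|_I$ now runs along the $u$-axis, transversely to $f(\Delta)$. Perturb $f$ away from $\Delta$ so that the interior of this path is immersed and in general position with respect to itself, its ends and $f(\Delta)$. The two charts then extend to an orientation preserving immersion
$$\iota:[-b,b]\times(-\eta,\eta)\to\CP^1-Q,$$
with $b$ slightly larger than $1$, such that $f=\iota(u,v)$ near $I$. On $I$ we have $v=0$, and $u$ increases from $-1$ to $1$.

Next we lengthen the chart. Compose it with $(s,x_1,y_1,z')\mapsto(s,h(x_1),y_1/h'(x_1),z')$, where the embedding $h$ is the identity near $[-1,1]$ and maps $\R$ into a slightly larger interval. The chart is now defined near $I_R$. We call the two components of $I_R-I$ the \emph{tails}. They are as short in $M$ as we wish. On $I_R-\{p,q\}$ we have $v=v_0=0$ and
$$\{u,v_0\}=\epsilon^{-1}(1-x_1^2)\,\partial u/\partial x_1>0.$$
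Lemma \ref{glue} with $j=0$ gives
\begin{equation}\label{normal}
v=v_0\quad\text{near }I_R.
\end{equation}

\subsection{General position of the thimbles.}
Let $Y=\{(x,u,v):f(x)=\iota(u,v)\}$. The projection $\pi:Y\to M$ is an immersion of codimension zero, and the chart lifts to $Y$. We pull back the contact structure and consider $X=X_v$ on $Y$. The function $u$ increases along its trajectories.

Trajectories do not escape to $A$. Indeed, if $r_A$ is the distance to $A$, the standard model gives $|X|=O(r_A^{-1})$ and $Xu\geq cr_A^{-2}$ near $A$. So $\log r_A$ has bounded derivative with respect to $u$ along trajectories.

On $\Sigma=\{v=0\}$ the field $X$ has finitely many zeros, at different levels of $u$. The lowest is $p$ and the highest is $q$. By Lemma \ref{hyp} they are hyperbolic, with stable and unstable manifolds of dimension $n$. Put
$$K=W^u(p)\cup W^s(p)\cup W^u(q)\cup W^s(q)\supset I_R.$$

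\begin{lemma}\label{generic}
After a small perturbation of $f$, compactly supported in $M-(\Delta\cup I_R)$, the following hold:
\begin{enumerate}
\item the interior of $I$ is the only nonconstant trajectory that connects $p$ or $q$ with a zero of $X$;
\item $\pi$ is injective on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau\in(-1,1)$ be a level not met by the tails, such that $\iota(\tau,0)$ is a regular value which the path $\iota(\cdot,0)$ visits once. Let $F$ be a relatively compact open part of the fiber over it. The flows of $X_v/X_vu$ and then of $X_u/X_uv$ give product coordinates near $F$, in which
$$D=\ker(\theta|_F+H\,du),\qquad H=0\ \text{ and }\ \partial H/\partial v\neq0\ \text{ on }\{v=0\}.$$
Let $h$ be a small compactly supported function of $u$ and of the point of $F$. The hypersurface $\{H=h\}$ is the zero set of a small compactly supported perturbation of $v$. Its characteristic holonomy is the flow of the contact Hamiltonian $-h$. So we can insert any small compactly supported contact isotopy of $F$ in the holonomy of $X$ at level $\tau$.

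This moves the unstable manifolds above level $\tau$ and the stable manifolds below it. Their slices by regular levels have dimension $n-1$, in fibers of dimension $2n-1$. Contact vector fields span every tangent space. By the transversality theorem, a compact slice that is moved can therefore be made disjoint from a fixed compact submanifold of dimension at most $n-1$. If the point of $I$ on the slice is not an intersection point, we can take $h=0$ near $I$. We use this finitely many times, each perturbation being small enough to keep what has been achieved.

Going up through the critical levels in $(-1,1)$, move $W^u(p)$ off the stable sphere just below each zero. Going down, move $W^s(q)$ off the unstable spheres in the same way. The slices $\Lambda_t$ of $W^u(p)$ and $\Lambda'_t$ of $W^s(q)$ are now embedded spheres for all $t\in(-1,1)$.

Injectivity of $\pi$ can fail only over a double point $\iota(t,0)=\iota(t',0)$, $t<t'$. The two points of $I$ at these levels are distinct in $M$. First move the spheres of each level off the point of $I$ of the other level. Then separate the four pairs of spheres. For the pairs $(\Lambda_t,\Lambda_{t'})$ and $(\Lambda'_t,\Lambda'_{t'})$ take $t<\tau<t'$, and for the two mixed pairs take $\tau<t$. In each case exactly one sphere of the pair moves. This gives (2).

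Finally, by (\ref{normal}), along the interior of $I$ we have $W^u(p)=\{s=0,\ y=0\}$ and $W^s(q)=\{s=y_1=0,\ x'=0\}$. So the point of $I$ is isolated in $\Lambda_\tau\cap\Lambda'_\tau$. A last perturbation, supported away from it, removes the other intersection points and gives (1).
\end{proof}

A sequence of trajectories through points converging to $K$ has a subsequence converging to a broken trajectory in $\Sigma$. By Lemma \ref{generic}(1), a broken trajectory that meets $K$ lies in $K$. It follows that $K$ is compact, as are $W^u(p)\cup W^u(q)$ and $W^s(p)\cup W^s(q)$, and that
\begin{itemize}
\item[($*$)] every neighborhood of $K$ contains all the trajectories that meet some smaller neighborhood.
\end{itemize}
Also $\pi$ is an embedding near $K$. Inside this neighborhood choose open sets $I_R\subset U'\Subset U$ of the chart, with $v=v_0$ on $U$.

\subsection{Flattening the real part.}

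\begin{lemma}\label{flat}
There is a function $\hat u:Y\to[-b,b]$, equal to $u$ outside a compact subset of $\{|u|<b\}$ arbitrarily close to $K$, such that:
\begin{enumerate}
\item $\hat u=0$ near $I_R$;
\item $X\hat u\geq0$ everywhere, and $d_D\hat u=0$ at the zeros of $X$;
\item outside $U'$ we have $X\hat u>0$ wherever $X\neq0$, and $\hat u=u$ near the zeros of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $1<b_1<b_2<b$. Let $K^+=(W^u(p)\cup W^u(q))-U'$. By Lemma \ref{generic}(1), the forward trajectories of this compact set reach level $b$ without meeting $I_R$. Choose a compactly supported function $\nu\geq0$ which equals $1$ on these trajectories up to level $b_2$, and vanishes near $I_R$, near the zeros of $X$ and near $\{|u|=b\}$. Let $u^+$ be the composition of $u$ with the flow of $\nu X$ for a large time. Then $u^+>b_1$ on $K^+$, and $u^+=u$ where $\nu=0$. The flow preserves oriented trajectories, so $Xu^+>0$ wherever $X\neq0$. In the same way, flowing backwards, construct $u^-$ with $u^-<-b_1$ on $(W^s(p)\cup W^s(q))-U'$.

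Let $h$ vanish on $[-b,b_1]$, have positive derivative on $(b_1,b]$ and equal the identity near $b$. The function
$$\bar u=h(u^+)-h(-u^-)$$
vanishes near $I_R$ and equals $u$ near $\{|u|=b\}$. It satisfies $X\bar u\geq0$, with strict inequality on $K-U'$. Choose a compact neighborhood $O$ of $K$ such that $X\bar u>0$ on $O-U'$. We also require that the zeros of $X$ in $O$ lie on two short arcs of $U'$ through $p$ and $q$, near which $\bar u=0$.

As in \cite[\S4]{Mi}, we cut off by a function that is constant on trajectories. Take a cut-off function on $\{u=-b\}$, equal to $1$ near $K$ and with small support. Extend it along the trajectories that start on $\{u=-b\}$. Give it the value $1$ on the two arcs of zeros and on the trajectories issuing from them, and the value $0$ elsewhere. By ($*$), this function equals $1$ on a neighborhood of $K$. For $|v|$ small, that neighborhood contains all the trajectories issuing from the two arcs, and the function vanishes on all trajectories that leave $O$. Hence it is smooth for $|v|$ small. Multiplying by a cut-off function of $v$, we get a smooth $\chi:Y\to[0,1]$, supported in $O$ and equal to $1$ near $K$, with $X\chi=0$.

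Put $\hat u=(1-\chi)u+\chi\bar u$. Then $X\hat u=(1-\chi)Xu+\chi X\bar u$. Near the zeros of $X$ in $O$, the function $\hat u$ is $u$ times a function of $v$, so $d_D\hat u=0$ at those zeros. All three properties follow.
\end{proof}

\subsection{Insertion of the model.}
Let $U''\subset U'$ be a neighborhood of $I_R$ on which $\hat u=0$. The map with components
$$u_\mu=u_1\circ T_\mu^{-1},\qquad v_\mu=\mu^2\,v_1\circ T_\mu^{-1}$$
is tame. For small $\mu$, we have $v_\mu=v_0$ and the critical set is $\Gamma_0$ outside a compact subset of $U''$. Choose $\beta$ compactly supported in $U$, equal to $1$ on $U'$, and depending only on $s$ near each line of $\Gamma_0$. Define
$$u'=\hat u+t\beta u_\mu,\qquad v'=v_\mu\ \text{on }U,\qquad v'=v\ \text{elsewhere}.$$

On $U''$ the pair $(u',v')=(tu_\mu,v_\mu)$ is tame for every $t>0$. On $U'-U''$ we have
$$\{u',v'\}=X\hat u+t\{u_\mu,v_\mu\}\geq t\{u_\mu,v_\mu\}.$$
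On the compact set $\operatorname{supp}\beta-U'$ we have $X\hat u\geq cr^2$. There $X(\beta u_\mu)=O(r^2)$, since both $X$ and $d_D(\beta u_\mu)$ vanish on $\Gamma_0$. So (T1) and (T2) hold everywhere for small $t>0$. Every critical curve along which the map has changed passes through $U''$, so (T3) holds too.

All the changes take place where $\pi$ is an embedding. Hence $\iota(u',v')$ extends by $f$ to a modification, and its critical set is $\Delta_k$. This proves Proposition \ref{twist}. \hfill$\Box$

\section{Local results.}\label{local}

\subsection{Slow families.}

\begin{lemma}\label{slow}
Let $G:\R\times\C^n\to\CP^1$ be smooth, and let $\Gamma$ be a finite union of disjoint graphs $z=z_i(s)$. Assume that $d_zG=0$ on $\Gamma$, that $P_0(G)>0$ outside $\Gamma$, and that $P_0(G)\geq cr^2$ near each point of $\Gamma$. Assume also that, outside a fixed compact set, $\Gamma\subset\{y=0\}$ and $G$ is tame for $\theta_\epsilon$ for all small $\epsilon>0$. Then, for small $\epsilon$, a compactly supported change near $\Gamma$ makes $G$ tame for $\theta_\epsilon$, with critical set $\Gamma$.
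\end{lemma}

\begin{proof}
Near each graph use the coordinates $s$ and $\zeta=z-z_i(s)$. Along it, $\ker\theta_\epsilon=\ker(ds+l_{\epsilon,s}(d\zeta))$ for real linear forms $l_{\epsilon,s}=O(\epsilon)$ that vanish for large $|s|$. Cutting off the map $(s,\zeta)\mapsto(s+l_{\epsilon,s}(\zeta),\zeta)$ gives compactly supported diffeomorphisms $\Psi_\epsilon$ which converge smoothly to the identity. The derivative of $G\circ\Psi_\epsilon$ along $\ker\theta_\epsilon$ converges to $d_zG$ in $C^1$ on compact sets, and both vanish on $\Gamma$. So they differ by $O(\epsilon r)$, and (T1) and (T2) follow. Condition (T3) holds at the ends of each graph.
\end{proof}

\subsection{Proof of Proposition \ref{model}.}
Let $F(z_1)=z_1-z_1^3/3$ and $g_0=F-iy_1^3/3$. The map $G_0=is+g_0(z_1)+\sum_{j\geq2}z_j^2$ has imaginary part $s+\ell$, and (\ref{bracket}) gives
$$P_\epsilon(G_0)=(1-x_1^2)^2+(1+3x_1^2-2\epsilon x_1)y_1^2+4|x'|^2+(4+2\epsilon)|y'|^2.$$
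So $G_0$ is tame, with critical set $\Gamma_0$, for $0<\epsilon\leq1$.

Put $m=\rho(|x_1|/2)\rho(|y_1|/\eta)\,y_1^3/3$. Its $C^2$-norm is $O(\eta)$, and $dm=0$ at $\pm1$. Fix $\eta$ so small that the maps $g_0+i\kappa m$, $0\leq\kappa\leq1$, have positive Jacobian outside $\pm1$, with a quadratic lower bound near these points. The map $g_1=g_0+im$ equals $F$ near $\pm1$. It is proper, because
$$g_0=x_1(1-x_1^2/3+y_1^2)+i(1-x_1^2)y_1$$
is proper. So $g_1$ is a finite branched covering of $\C$ with two simple critical points, whose values are $\pm2/3$. In the complex structure pulled back by $g_1$, it becomes a cubic polynomial. Therefore $g_1=F\circ\psi$ for an orientation preserving diffeomorphism $\psi$ of $\C$ that fixes $\pm1$.

For $|\lambda|\leq1$ let $F_\lambda(w)=F(w)+(\lambda-1)\rho(|w|/L)w$, with $L$ large. This equals $\lambda w-w^3/3$ for $|w|\leq L$, and it has positive Jacobian for $|w|\geq L$. Let $\vartheta(s)$ equal $0$ for $s\leq-1$ and $2\pi k$ for $s\geq1$. For a large constant $L'$ put
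$$\kappa=\rho(|s|)\,\rho(|z'|/2L'),\qquad\lambda=1+(e^{i\vartheta(s)}-1)\,\rho(|z'|/L'),$$
$$G=G_0+i\kappa\,m(z_1)+(F_\lambda-F)(\psi(z_1)).$$
Then $G=G_0$ outside a compact set. Since $\kappa=1$ wherever $\lambda\neq1$, the restriction of $G$ to each $z_1$-plane is, up to a constant, either $g_0+i\kappa m$ or $F_\lambda\circ\psi$. So the term $j=1$ of $P_0(G)$ is nonnegative.

For $|z'|\geq L'$ the other terms add up to $4|z'|^2+O(1)$, which is positive if $L'$ is large. For $|z'|\leq L'$ they add up to $4|z'|^2$, and $\lambda=e^{i\vartheta(s)}$. Thus Lemma \ref{slow} applies, with
$$\Gamma=\{z'=0,\ \psi(z_1)=\pm e^{i\vartheta(s)/2}\}.$$
This braid has $k$ half twists. Taking $\epsilon y$ as the new coordinate $y$ turns $\theta_\epsilon$ into $\theta_1$ and $s+\ell$ into $v_0$. \hfill$\Box$

\subsection{Proof of Proposition \ref{birth}.}
The linear maps $D_x\to\C$ with $P>0$ form a connected set. So Lemma \ref{glue}, with $S$ a regular point of $f$ in $M$, lets us assume that $f=z_1$ in a small Darboux chart. Since $z_1\circ H_\mu=\mu z_1$, it is enough to find a tame map $\R\times\C^n\to\C$ which equals $z_1$ outside a compact set and has one critical circle. We measure $d_D$ in the frame $\partial_{x_j}+y_j\partial_s$, $\partial_{y_j}$. Let $\beta$ be a cut-off function equal to $1$ near the origin, and put $\beta_L=\beta\circ H_{1/L}$. Then $d_D\beta_L=O(1/L)$.

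First let $n=1$. With $t=4s-2xy$ we have $4\theta_1=dt+2(x\,dy-y\,dx)$, and the lift of $\partial_z$ to $D$ is $Z=\partial_z+i\bar z\partial_t$. Put $w=t+i|z|^2$ and
$$g=z\,\frac{w-i}{w+i}.$$
Then
$$\bar Zg=0,\qquad Zg=\frac{w^2+1-4|z|^2}{(w+i)^2},\qquad P(g)=|Zg|^2.$$
The function $Zg$ vanishes transversely, exactly on the transverse circle $\{t=0,\ |z|^2=\sqrt5-2\}$. The modulus $|g|$ depends only on $t$ and $|z|$. At this circle it has a minimum in $t$ and a maximum in $|z|$, which gives (T3). So $g$ is tame. The difference $g-z$ is bounded, and $d_D(g-z)\to0$ at infinity. Hence $z+h$, with $h=\beta_L(g-z)$, solves the problem for large $L$.

For $n\geq2$, consider $\xi=(1+|z'|^2)^{-1}\sum_{j\geq2}z_j^2$. It is bounded, has bounded derivative, and satisfies
$$P(\xi)=\frac{4|z'|^2}{(1+|z'|^2)^2}-\frac{4\,|\sum_{j\geq2}z_j^2|^2}{(1+|z'|^2)^3}\geq\frac{4|z'|^2}{(1+|z'|^2)^3}.$$
Put $G=z_1+\rho(|z'|)h(s,z_1)+\Lambda\xi$. On the support of the middle term, the terms $j\geq2$ of $P(G)$ add up to at least $c\Lambda^2|z'|^2$ when $\Lambda$ is large. The term $j=1$ does not depend on $\Lambda$, and equals $P(z_1+h)$ for $|z'|\leq1$. Outside this support $P(G)=1+\Lambda^2P(\xi)$. So for large $\Lambda$ the map $G$ is tame, with one critical circle. Condition (T3) holds because the $z'$ directions contribute signature zero. Finally replace $\xi$ by $\beta_{L'}\xi$. Where this changes the map, $P=1+\Lambda^2\beta_{L'}^2P(\xi)+O(1/L')$, which is positive for large $L'$. \hfill$\Box$

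\section{The three-dimensional case.}\label{dim3}

Here $n=1$ and $A=\emptyset$. A regular fiber $N=f^{-1}(\infty)$ is a link, framed by $d(1/f)$.

\begin{proposition}\label{poles}
Let $N$ be the regular fiber over $\infty$ of a tame map on $C$. Then the same is true of every twist $N_k$. It is also true of $N$ with any prescribed framing.
\end{proposition}

\begin{proof}
We add an unknot of poles with small residue and braid it with $N$.

\emph{Adding poles.} Let $F=\varphi(s)+z+e(s)/z$, with $e>0$. Then
$$d_DF=\alpha\,dz+(\varphi'+e'/z)\,y\,dx,\qquad\alpha=1-e/z^2.$$
Both numbers $|z\pm\sqrt e|$ are at least $|y|$, and the larger one is at least $|z|$. So $|\alpha|\geq|y|/|z|$. It follows that
\begin{equation}\label{bubble}
P(F)\geq|\alpha|^2/2\quad\text{wherever}\quad|\varphi'z|+|e'|\leq1/2.
\end{equation}
In this region $F$ is tame, with critical curves $z=\pm\sqrt{e(s)}$, and $\{z=0\}$ is a regular fiber over $\infty$.

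\emph{Braiding two poles.} Deform $1/z$, by an isotopy supported in $|z-1|<1/2$, to a diffeomorphism $g$ of $\CP^1$ with $g(z)=z$ on a disc $|z-1|\leq3r_0$. Put
$$g_e=g+e\,\rho(|z-1|/r_0)/(z-1).$$
By (\ref{bubble}) there is $e_0>0$ such that $g_{e(s)}(z)$ is tame whenever $0<e\leq e_0$ and $|e'|\leq e_0$.

The map $g_{e_0}$ is a branched double covering of $\CP^1$, holomorphic near its critical points $1\pm\sqrt{e_0}$, with poles $0$ and $1$. Hence $1/g_{e_0}=\Phi\circ\psi$, where $\psi$ is an orientation preserving diffeomorphism of $\C$ and
$$\Phi(w)=\frac{(w-w_1)(w-w_2)}{w-w_3}.$$
Move $(w_1,w_2,w_3)$ along any path of triples of distinct points which returns to the same $\Phi$. Along the path $\Phi$ has two simple critical points. Near infinity the change of $\Phi$ is bounded and its derivative tends to zero, so it can be cut off without creating zeros or critical points. Apply Lemma \ref{slow} and rescale $s$. We get a tame map $G$ for $\theta_1$, equal to $g_{e_0}$ for $|s|\geq T$ and to $1/z$ for large $|z|$. Its poles form a braid with any chosen number of half twists. An extra turn of $w_3$ around $w_1$ changes the framing of one strand by $\pm1$ and does not change the braid.

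Lemma \ref{slow} also applies to the isotopy from $1/z$ to $g$ and to its reverse. It gives a tame map $G'$ without critical points and with poles $\{z=0\}$, equal to $g(z)$ for $|s|\leq T+3$ and to $1/z$ outside a compact set.

\emph{The construction.} Let $f$ be the given map, and take a bridge for $N$ with ends $p$ and $q$. Composing $f$ with a small contact isotopy supported away from $N$, we may assume that $I$ misses the critical set. By Lemma \ref{glue}, with $S=N$, we may assume that $f=1/(1+z)$ near $p$ and $f=1/(1-z)$ near $q$.

Take the transverse unknot whose front in the $(x,s)$-plane is a figure eight lying on its side. Let its two tips be vertical segments of $\Gamma_0$ centered at $p$ and $q$. Use $T_{\mu_0}$, with $\mu_0$ small, to bring it close to $I$. Let $N'$ be its image under $(s,x,y)\mapsto(s,(1-\mu)x,y/(1-\mu))$, where $\mu>0$ is small. This knot is disjoint from $N$.

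Near $p$ and $q$ use the Darboux coordinates $(s/\mu^2,(1\pm z)/\mu)$, which we call $(s,z)$ again, and replace $f$ by $\mu f$. In both charts $f=1/z$ and $N'$ is the line $z=1$, on regions that are as large as we wish when $\mu$ is small. Choose a map $G$ for each chart, with a common $T$. In both charts replace $f$ by $G'$.

Extend the coordinates $(s,\zeta=z-1)$ from the two arcs $|s|\leq T+3$ to Darboux coordinates along $N'$. On the two remaining arcs choose their framing to be that of $d_Df$. Lemma \ref{glue} then makes $f=\varphi(s)+\zeta$ near $N'$, with no change for $|s|\leq T+2$ in the two charts. Let $\beta$ be a cut-off function equal to $1$ near $N'$, and to $\rho(|\zeta|/r_0)$ for $|s|\leq T+2$ in the two charts. Choose it supported where this formula for $f$ holds and $|\varphi'\zeta|\leq1/4$.

Now add $e(s)\beta/\zeta$ to $f$. Here $e=e_0$ for $|s|\leq T$ in the two charts. It falls to a constant $e_1$ on $T\leq|s|\leq T+2$, with $|e'|\leq e_0$, and equals $e_1$ on the rest of $N'$. For $|s|\leq T+2$ the new map is $g_{e(s)}$, which is tame. Elsewhere it is tame for small $e_1$: near $N'$ by (\ref{bubble}), and away from $N'$ because the change is $C^1$-small. Finally, in each chart replace $g_{e_0}$ by $G$ on $|s|\leq T$.

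\emph{The new fiber.} It is $N\cup N'$, twisted any number of times at each tip. Make $k$ half twists at $q$ and one at $p$. The latter turns $N'$ into a finger of the strand through $p$. The two sides of this finger cross twice in the front, at the twist and at the center of the figure eight. Choose the sign of the twist so that the same side is in front at both crossings. They then cancel by the second Reidemeister move for transverse fronts \cite{Et}, and what remains is $N_k$.

For $k=0$, take the constant path of triples at $q$. The fiber is then isotopic to $N$. Turns of $w_3$ at $p$ give any framing on the component of $p$ and do not affect the other components. Repeating this for each component proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
The condition is necessary by Theorem \ref{main}. Conversely, take a pencil of class $PD[N]$, with $\infty$ a regular value in its image. By Lemmas \ref{equiv} and \ref{links} and Proposition \ref{poles}, there is a pencil $f$ with regular fiber $f^{-1}(\infty)=N$ and any prescribed framing. Its critical set $\Delta_f$ is homologous to $\Delta$ in $C$. So their classes in $H_1(C-N)$ differ by a combination of meridians of $N$.

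The class of $\Delta_f$ in $H_1(C-N)$ is dual to the Euler class of $D^*$ relative to the section $\partial f$ on the boundary of a thin tubular neighborhood of $N$. The homotopy class of this section depends only on the framing. If $d(1/f)$ is homotopic to $e^{ims}dz$ along a component, with $s\in\R/2\pi\Z$, then $\partial f$ is homotopic to $-e^{-ims}z^{-2}dz$. So changing $m$ by one changes $[\Delta_f]$ by the meridian of that component, up to sign. Choose the framing for which $[\Delta_f]=[\Delta]$ in $H_1(C-N)$, and apply Theorem \ref{relative} with $Q=\{\infty\}$.
\end{proof}

\section{Topological considerations.}\label{top}

\subsection{One circle is the best bound.}
For each $n$ we give a contact manifold on which every pencil has critical points.

For $n=1$, a pencil without critical points makes $C$ a circle bundle over $S^2$. So the standard contact $T^3$ has none, although $\delta(0)=0$. This also shows that the word ``nonempty'' cannot be removed from Theorem \ref{main}.

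For $n\geq2$ we use that every almost contact structure on a closed manifold is homotopic to a contact structure \cite{CPP,BEM}. Let $h$ denote the hyperplane class. The class $5h$ on $S^1\times\CP^2$ lifts $w_2$, so it is the first Chern class of an almost contact structure \cite[\S8.1]{Ge}. From $p_1=c_1^2-2c_2=3h^2$ we get $c_2=11h^2$. Then $\delta(dh)=(3d^2-10d+11)h^2$, which is never zero.

For $n\geq3$ take $S^1\times W$, where $W\subset\CP^{n+1}$ is a smooth quadric, with the almost contact structure $TW$. Write $a|_W=(m+1)h$. The total Chern class of $(\C\oplus T^*W)\otimes L$ is $(1+mh)^{n+2}/(1+(m-1)h)$, which gives
$$\langle\delta(a),[W]\rangle=2\big(1+2m+\dots+(n+1)m^n\big).$$
An integer root would have to be $\pm1$, and neither is a root. So Corollary \ref{one} is sharp in every dimension.

\subsection{The non-exact case.}
Coorientability cannot be dropped. The function $P(f)$ changes sign with the local contact form. So a map to $\CP^1$ whose fibers are contact at all regular points coorients $D$ outside $A\cup\Delta$. This set has codimension at least two, and hence $D$ is coorientable. The non-exact statement in \cite{Pr} should therefore be read on the double cover, with the covering involution reversing the orientation of $\CP^1$.

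\subsection{What remains open.}
We do not control the double points of $f|_\Delta$. In dimension three they cannot be removed in general, since a pencil without them forces $C$ to be a graph manifold \cite{Sa2}. For $n\geq2$ we do not know whether they can be removed, which contact submanifolds are fibers, or when the vanishing of $\delta(a)$ allows an empty critical set.

\end{document}
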